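\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\BndEnt}{BndEnt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Submodularity and non-Borel entropy spectra]{Submodularity of Furstenberg entropy and non-Borel entropy spectra}
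\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which sets of real numbers are Furstenberg entropy spectra. We construct a Cantor set $C$ such that every analytic subset of $C$ is the trace on $C$ of both the entropy spectrum and the boundary entropy spectrum of a random walk on a countable amenable group, whose Poisson boundary has finite Furstenberg entropy. In particular, these spectra need not be Borel sets. In the other direction, we prove that for every measured group, Furstenberg entropy is submodular with respect to joins. It follows that a spectrum which accumulates at a number $s$, but does not contain it, must meet the interval $(s,2s)$. The constant $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The aim of the paper}
The entropy realization problem asks for the set of values which Furstenberg entropy takes on the ergodic stationary actions of a measured group, or on its $\mu$-boundaries. It goes back to Nevo and Zimmer \cite{NZ}, and it has been studied for groups with property (T) \cite{Ne}, for free groups \cite{Bow,HY,TZ} and for semisimple Lie groups \cite{NZ,BZ}. Less is known about the shape of these \emph{entropy spectra} for a general measured group.

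Bj\"orklund, Hartman and Oppelmayer \cite{BHO1} proved that entropy is continuous on the space of $\mu$-boundaries, and semi-continuous with respect to upper and lower Kud\=o-limits. Since the space of sub-$\sigma$-algebras is not compact, this does not make the spectrum closed. In \cite{BHO2} they point out that, by \cite{BHT}, both spectra are analytic sets under mild assumptions. They also record the conjecture, for which they refer to \cite{BLT}, that under mild assumptions the boundary entropy spectrum is closed. The explicit spectra found in \cite{BHO2,Op} are sets of subsums, and they are compact.

We shall show that the upper bound ``analytic'' cannot be improved, even for countable amenable groups with bounded spectrum. We shall also show that not every analytic set containing $0$ and its supremum is a spectrum. The obstruction comes from an inequality for Furstenberg entropy which holds for all measured groups, and we begin with this inequality.

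\subsection{Joins and submodularity}
A \emph{measured group} $(G,\mu)$ consists of a locally compact second countable group $G$ and an absolutely continuous probability measure $\mu$ whose support generates $G$ as a semigroup. A \emph{$(G,\mu)$-space} is a standard Borel $G$-space $X$ with a probability measure $\xi$ such that $\mu*\xi=\xi$. Its \emph{Furstenberg entropy} \cite{Fur} is
\[
h(X)=\int_G\int_X-\log\frac{dg^{-1}\xi}{d\xi}\,d\xi\,d\mu(g)\in[0,\infty].
\]
All logarithms are to base $2$. For $\mu^{\bN}$-almost every $\omega=(g_1,g_2,\dots)$, the measures $g_1\cdots g_n\xi$ converge, in a compact model, to a measure $\xi_\omega$. The space is a \emph{$\mu$-boundary} if these limits are point masses. The following notion is due to Furstenberg and Glasner \cite{FG}.

\begin{definition}[Join]
The \emph{join} $X\vee X'$ of two $(G,\mu)$-spaces $(X,\xi)$ and $(X',\xi')$ is the space $X\times X'$ with the diagonal action and the stationary measure $\int\xi_\omega\otimes\xi'_\omega\,d\mu^{\bN}(\omega)$.
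\end{definition}

If $\mu$-boundaries are viewed as invariant sub-$\sigma$-algebras on the Poisson boundary, then this is the usual join of $\sigma$-algebras. Our first theorem is proved in Section \ref{sec:submod}.

\begin{theorem}\label{thm_submod}
Let $(G,\mu)$ be a measured group. For all $(G,\mu)$-spaces $X$, $X'$ and $Z$,
\[
h(X\vee X'\vee Z)+h(Z)\leq h(X\vee Z)+h(X'\vee Z).
\]
In particular, $h(X\vee X')\leq h(X)+h(X')$.
\end{theorem}

\begin{remark}
Furstenberg entropy is a mutual information, and mutual information is in general not subadditive. Indeed, the theorem fails for arbitrary stationary joinings: two spaces of zero entropy can have a joining of positive entropy \cite[Example 11]{FG}. If $G$ is countable, $\mu$ has finite Shannon entropy, and the spaces are Poisson boundaries of quotient groups, then the theorem follows from the entropy formula of Kaimanovich and Vershik \cite{KV}. Joins with such boundaries of small entropy were used by Tamuz and Zheng \cite{TZ}, and entropy differences between flag spaces were studied by Ledrappier and Lessa \cite{LL}.

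The proof rests on a formula for $h$ in terms of finite partitions. This formula is a relative version of an identity of Brown and Rodriguez Hertz \cite{BRH}; see Remark \ref{rmk_BRH}.
\end{remark}

\subsection{A constraint on all entropy spectra}
Following \cite{BHO2}, we set
\begin{align*}
\Ent(G,\mu)&=\{h(X)\mid X\textrm{ is an ergodic $(G,\mu)$-space}\},\\
\BndEnt(G,\mu)&=\{h(X)\mid X\textrm{ is a $\mu$-boundary}\}\subset\Ent(G,\mu).
\end{align*}
Both sets contain $0$, and their largest element is the entropy $h(\Pi)$ of the Poisson boundary $\Pi$. The next two results are deduced from Theorem \ref{thm_submod} in Section \ref{sec:doubling}.

\begin{theorem}\label{thm_doubling}
Let $(G,\mu)$ be a measured group, and let $S$ be either $\Ent(G,\mu)$ or $\BndEnt(G,\mu)$. If a real number $s$ belongs to $\overline S\setminus S$, then $S\cap(s,2s)\neq\emptyset$.
\end{theorem}

For instance, $\{0\}\cup[1,2)\cup\{4\}$ is never a spectrum.

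\begin{corollary}\label{cor_interval}
Suppose that for every $\eps>0$, the Poisson boundary $\Pi$ is generated by the $\mu$-boundaries of entropy less than $\eps$. Then $\BndEnt(G,\mu)=[0,h(\Pi)]$.
\end{corollary}

\subsection{Realizing analytic sets}
We now come to our main result on the realization problem. Its proof occupies Sections \ref{sec:realization}--\ref{sec:proofprop}.

\begin{theorem}\label{thm_analytic}
There is a Cantor set $C\subset(0,1)$ with the following property. For every analytic set $A\subset C$, there is a countable amenable measured group $(\Gamma,\mu)$ such that $\Ent(\Gamma,\mu)\subset[0,1]$ and
\[
\Ent(\Gamma,\mu)\cap C=\BndEnt(\Gamma,\mu)\cap C=A.
\]
\end{theorem}

Since $C$ has analytic subsets which are not Borel, we obtain:

\begin{corollary}
There is a countable amenable measured group whose entropy spectrum and boundary entropy spectrum are bounded and are not Borel sets.
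\end{corollary}

The same construction shows that the constant $2$ in Theorem \ref{thm_doubling} is optimal.

\begin{theorem}\label{thm_sharp}
Let $1\leq c<2$ and let $A\subset[1,c]$ be countable and non-empty. There are a countable amenable measured group $(\Gamma,\mu)$ with $\Ent(\Gamma,\mu)\subset[0,1]$, and a number $t>0$, such that
\[
\Ent(\Gamma,\mu)\cap(0,ct]=\BndEnt(\Gamma,\mu)\cap(0,ct]=tA.
\]
\end{theorem}

To see the optimality, take $c$ close to $2$, and let $A$ be a strictly increasing sequence whose limit is close to $1$.

\begin{remark}
The groups in Theorems \ref{thm_analytic} and \ref{thm_sharp} are not finitely generated, and the measures have infinite Shannon entropy. Thus finiteness of the Furstenberg entropy is not a sufficient assumption for the conjecture mentioned above. We do not know whether a finitely supported measure can have a non-Borel spectrum.
\end{remark}

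\section{Preliminaries}

\subsection{Stationary processes}
We write $H$ for Shannon entropy, $I$ for mutual information, and $H_2$ for the binary entropy function. A $(G,\mu)$-space $(X,\xi)$ determines a stationary process $(g_t,x_t)_{t\in\bZ}$. Here the $g_t$ are independent with law $\mu$, the point $x_t$ has law $\xi$, the sequence $(x_t,g_{t+1},g_{t+2},\dots)$ is independent of $(g_j)_{j\leq t}$, and
\[
x_{t-1}=g_tx_t.
\]
We set $\omega_n=g_1\cdots g_n$, and we let $\cG$ be the $\sigma$-algebra generated by all the $g_t$. The conditional law of $x_0$ given $\cG$ is $\xi_\omega$. Hence $X$ is a $\mu$-boundary if and only if $x_0$ is $\cG$-measurable, and in a join the coordinates are conditionally independent given $\cG$. The space is ergodic if and only if the process is.

\subsection{Standard facts}\label{subsec:facts}
We shall use the following facts freely; see \cite{KV}, \cite[Section 2]{BS} and \cite{FG}.
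\begin{itemize}
\item We have $h(X)=I(g_1;x_0)$ and $nh(X)=I(\omega_n;x_0)$. Entropy does not increase under factor maps, it is continuous along inverse limits, and it is the integral of the entropies of the ergodic components.
\item Let $(\pi_t)$ be the process of the Poisson boundary $\Pi$. There is an equivariant map $\pi\mapsto\xi_\pi$ such that the conditional law of $x_0$ given $\cG$ is $\xi_{\pi_0}$. Moreover, $h(X)\leq h(\Pi)$.
\item An ergodic stationary measure is the only stationary probability measure in its measure class.
\item If $G$ is countable and abelian and $H(g_1)<\infty$, then $H(\omega_n)=o(n)$.
\end{itemize}

\section{Proof of Theorem \ref{thm_submod}}\label{sec:submod}

Let $(g_t,x_t,z_t)$ be the process of $X\vee Z$. We set
\[
h(X\mid Z)=I(g_1;x_0\mid z_0),
\]
so that $h(X\vee Z)=h(Z)+h(X\mid Z)$ by the chain rule. Let $\cF^Z_t$ be the $\sigma$-algebra generated by $z_t$ and $(g_j)_{j\leq t}$. If $\alpha$ is a finite measurable partition of $X$, then $\alpha_t$ denotes the atom which contains $x_t$. We abbreviate $\alpha_i^j=(\alpha_i,\dots,\alpha_j)$ and $\alpha_{<0}=(\alpha_t)_{t<0}$.

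\begin{proposition}\label{prop_formula}
With the supremum taken over all finite measurable partitions of $X$,
\[
h(X\mid Z)=\sup_\alpha\Big(H(\alpha_0\mid\alpha_{<0},\cF_0^Z)-H(\alpha_0\mid\alpha_{<0},\cG)\Big).
\]
\end{proposition}

\begin{remark}\label{rmk_BRH}
When $Z$ is trivial, the first term is the transverse entropy of $\alpha$ in the sense of Brown and Rodriguez Hertz \cite{BRH}, and the second is its fibre entropy. The identification of Furstenberg entropy with the difference between transverse and fibre entropy is due to them. We need it relative to $Z$ and without finiteness assumptions, so we include a proof. The computation is the conservation law for directed information \cite{MM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_submod} assuming Proposition \ref{prop_formula}]
If we replace $Z$ by $X'\vee Z$, then the first term in the supremum can only decrease, while the second does not change. Hence
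\[
h(X\mid X'\vee Z)\leq h(X\mid Z).
\]
It remains to add $h(X'\vee Z)+h(Z)$ to both sides.
\end{proof}

\subsection{Proof of Proposition \ref{prop_formula}}
Fix $\alpha$ and write $\cF_t=\cF^Z_t$. Note that $\cF_t$ is generated by $\cF_{t-1}$ and $g_t$. Therefore the finite numbers $a_n=H(\alpha_1^n\mid\cF_n)$ satisfy
\[
a_n-a_{n-1}=H(\alpha_n\mid\alpha_1^{n-1},\cF_n)-I(g_n;\alpha_1^{n-1}\mid\cF_{n-1}).
\]
By stationarity and martingale convergence,
\begin{equation}\label{eq_an}
\lim_n\frac{a_n}{n}=H(\alpha_0\mid\alpha_{<0},\cF_0)-I(g_1;\alpha_{\leq0}\mid\cF_0).
\end{equation}

We compute this limit in a second way. The $\cF_t$ increase to $\cF_\infty=\sigma(\cG,z_0)$. Since $x_0$ and $z_0$ are conditionally independent given $\cG$, we have $H(\alpha_1^k\mid\cF_\infty)=H(\alpha_1^k\mid\cG)$ for all $k$. In particular, $a_n\geq H(\alpha_1^n\mid\cG)$. On the other hand, by cutting $[1,n]$ into intervals of length $k$, we see that
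\[
\lim_n\frac{a_n}{n}\leq\frac1kH(\alpha_1^k\mid\cF_{k+m}),\quad\textrm{for all $k,m\geq1$}.
\]
We let $m\to\infty$ and then $k\to\infty$, and conclude that $a_n/n\to H(\alpha_0\mid\alpha_{<0},\cG)$.

By \eqref{eq_an}, the expression in the supremum thus equals $I(g_1;\alpha_{\leq0}\mid\cF_0)$. Since $\alpha_{\leq 0}$ is measurable with respect to $x_0$ and $\cF_0$,
\[
I(g_1;\alpha_0\mid\cF_0)\leq I(g_1;\alpha_{\leq0}\mid\cF_0)\leq I(g_1;x_0\mid\cF_0).
\]
The supremum of the left-hand side over $\alpha$ is the right-hand side. The latter equals $h(X\mid Z)$, because $(g_j)_{j\leq0}$ is independent of $(g_1,x_0,z_0)$. \qed

\section{Proofs of Theorem \ref{thm_doubling} and Corollary \ref{cor_interval}}\label{sec:doubling}

\subsection{Proof of Theorem \ref{thm_doubling}}
Since $0\in S$, we have $s>0$. Suppose that $S\cap[s,2s)=\emptyset$. Then there are ergodic spaces $X_n$ with $h(X_n)<s$ and $h(X_n)\to s$, and they can be taken to be $\mu$-boundaries if $S=\BndEnt(G,\mu)$.

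We construct spaces $Z_n$ of the same kind, with $h(Z_n)<s$, such that $Z_{n-1}$ and $X_n$ are factors of $Z_n$. Let $Z_1=X_1$. By Theorem \ref{thm_submod}, $h(Z_{n-1}\vee X_n)<2s$. In the boundary case, let $Z_n$ be this join. In the other case, almost every ergodic component of the join still has the ergodic spaces $Z_{n-1}$ and $X_n$ as its marginals, and we let $Z_n$ be such a component with entropy less than $2s$. In both cases $h(Z_n)\in S$, so $h(Z_n)<s$.

The inverse limit of the $Z_n$ is ergodic, and it is a $\mu$-boundary if all the $Z_n$ are. Its entropy is $\sup_nh(Z_n)=s$, which is a contradiction. \qed

\subsection{Proof of Corollary \ref{cor_interval}}
Let $0\leq s<h(\Pi)$. By separability, the join of a chain of $\mu$-boundaries is the join of an increasing sequence in the chain. Hence Zorn's Lemma yields a $\mu$-boundary $Z$ which is maximal subject to $h(Z)\leq s$. Suppose that $h(Z)<s$. By Theorem \ref{thm_submod} and maximality, every $\mu$-boundary of entropy less than $s-h(Z)$ is a factor of $Z$. Then $Z=\Pi$, which is impossible. \qed

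\section{Proofs of Theorems \ref{thm_analytic} and \ref{thm_sharp}}\label{sec:realization}

Both theorems follow from one construction, whose input is the following combinatorial datum.

\begin{definition}[Schemes]
A \emph{scheme} is a countable set $Y$ of \emph{sites}, partitioned into \emph{blocks}, with the following structure.
\begin{itemize}
\item A block is either a single site, called a \emph{key}, or a \emph{cluster} $\{o,s_1,s_2,\dots\}$, consisting of a \emph{hub} $o$ and its \emph{spokes} $s_n$.
\item Every spoke $s$ comes with a finite set $D_s$ of keys.
\item Every site $y$ has a \emph{weight} $\varphi_y>0$. The weight $\varphi_\beta$ of a block $\beta$ is the weight of its key or its hub.
\end{itemize}
A set $F\subset Y$ is \emph{closed} if $D_s\subset F$ for every spoke $s\in F$. It is \emph{simple} if it is closed and meets every block in at most one site. We set
\[
u_\beta(F)=\begin{cases}\sum_{y\in F\cap\beta}\varphi_y&\textrm{if $|F\cap\beta|\leq1$},\\[2pt] \sqrt{\varphi_\beta}&\textrm{otherwise}.\end{cases}
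\]
\end{definition}

\begin{proposition}\label{prop_main}
For every $0<\eta<1$ there exists $0<a<1/4$ with the following property. Let $Y$ be a scheme such that
\begin{equation}\label{eq_scheme}
\sum_\beta\sqrt{\varphi_\beta}\leq2^{-10}\qand\tfrac12a\varphi_o\leq\varphi_s\leq a\varphi_o\quad\textrm{whenever $s$ is a spoke of $o$}.
\end{equation}
Then there are a countable amenable measured group $(\Gamma,\mu)$ and an increasing family of $\mu$-boundaries $B_F$, indexed by the closed sets $F\subset Y$, such that:
\begin{enumerate}
\item[(i)] If $F$ is simple, then $h(B_F)=\sum_{y\in F}\varphi_y$.
\item[(ii)] Let $F$ be finite and simple, let $s\in F$ be a spoke, and let $s'$ be another spoke of the same hub, with $D_{s'}\subset F$. Then
\[
h(B_{F\cup\{s'\}})\geq h(B_F)+(1-\eta)\varphi_{s'}.
\]
\item[(iii)] For every ergodic $(\Gamma,\mu)$-space $X$, there is a closed set $F$ such that
\[
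h(B_F)\leq h(X)\leq\sum_\beta u_\beta(F).
\]
\end{enumerate}
\end{proposition}

Note that $u_\beta(F)\leq\sqrt{\varphi_\beta}$ in all cases, so (iii) implies that $\Ent(\Gamma,\mu)\subset[0,1]$.

\subsection{Proof of Theorem \ref{thm_sharp} assuming Proposition \ref{prop_main}}
Choose $\eta<2-c$. Let $Y$ be a single cluster with $\varphi_o=2^{-20}$ and all $D_s$ empty. Set $t=a\varphi_o/2$, and let the weights of the spokes enumerate $tA$, with repetitions allowed. By (i), $tA\subset\BndEnt(\Gamma,\mu)$.

Conversely, let $X$ be ergodic and let $F$ be as in (iii). If $F$ is empty or a single spoke, then $h(X)\in\{0\}\cup tA$. If $o\in F$, then $h(X)\geq\varphi_o>2t$. If $F$ contains two spokes, then $h(X)\geq(2-\eta)t>ct$ by (ii). \qed

\subsection{Proof of Theorem \ref{thm_analytic} assuming Proposition \ref{prop_main}}
Let $\eta=1/2$. We arrange the blocks in \emph{levels} $j=1,2,\dots$, and we use numbers $w_j>0$ which are specified below. For $m\geq1$:
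\begin{itemize}
\item level $j=3m-2$ consists of two keys, labelled $0$ and $1$, with weights $2w_j$ and $3w_j$;
\item level $j=3m-1$ consists of two keys, labelled $0$ and $1$, both with weight $2w_j$;
\item level $j=3m$ is a cluster whose hub has weight $2w_j/a$ and whose spokes have weight $2w_j$.
\end{itemize}
We let $(w_j)$ decrease so fast that \eqref{eq_scheme} holds and
\begin{equation}\label{eq_tail}
\sum_{\textrm{level}(\beta)>j}\sqrt{\varphi_\beta}<\frac{w_j}{2},\quad\textrm{for all $j$}.
\end{equation}
For $\sigma\in\{0,1\}^{\bN}$, let $d_{3m-2}(\sigma)=2+\sigma_m$, and let $d_j(\sigma)=2$ for all other $j$. By \eqref{eq_tail}, the continuous map
\[
\iota(\sigma)=\sum_jd_j(\sigma)w_j
\]
is injective. We define $C$ to be its image.

Let $A\subset C$ be analytic. Then $\iota^{-1}(A)$ is the projection to the first coordinate of a $G_\delta$-subset of $\{0,1\}^{\bN}\times\{0,1\}^{\bN}$, see \cite[Section 14]{Kec}. We write this subset as $\bigcap_mU_m$, where each $U_m$ is a union of cylinder sets $U_{m,n}$, $n\geq1$. We identify the key with label $i$ at level $3k-2$ with the condition $\sigma_k=i$ on a pair $(\sigma,\sigma')$, and the key with label $i$ at level $3k-1$ with the condition $\sigma'_k=i$. If $s$ is the $n$-th spoke at level $3m$, then we let $D_s$ be the finite set of conditions which defines $U_{m,n}$. Let $(\Gamma,\mu)$ be the measured group of this scheme.

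Suppose that $\iota(\sigma)\in A$, and pick $\sigma'$ with $(\sigma,\sigma')\in\bigcap_mU_m$. Let $F$ consist of the keys satisfied by $(\sigma,\sigma')$ and, for each $m$, of one spoke at level $3m$ whose cylinder contains $(\sigma,\sigma')$. Then $F$ is simple, and $h(B_F)=\iota(\sigma)$ by (i). Hence $A\subset\BndEnt(\Gamma,\mu)$.

Conversely, suppose that $X$ is ergodic and $h(X)=\iota(\sigma)$. Let $F$ be as in (iii), and write $d_j=d_j(\sigma)$. We claim that $F$ has exactly one site at each level $j$, and that this site has weight $d_jw_j$. Assume this for all levels below $j$, and set $T=\sum_{i<j}d_iw_i$. By \eqref{eq_tail},
\begin{equation}\label{eq_window}
T+d_jw_j\leq h(X)<T+\big(d_j+\tfrac12\big)w_j.
\end{equation}
We get lower bounds for $h(X)$ by applying (i) and (ii) to the sites of $F$ below level $j$, together with one or two sites of $F$ at level $j$ and the keys which all these sites require. If at level $j$ the set $F$ contains two keys, or the hub, or two spokes, then this gives $h(X)\geq T+(d_j+1)w_j$, contrary to \eqref{eq_window}.

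So $F$ has at most one site at level $j$, and it is not a hub. Let $dw_j$ be its weight, with $d=0$ if there is no such site. Then $d$ is an integer, and by (i), (iii) and \eqref{eq_tail},
\[
T+dw_j\leq h(X)<T+\big(d+\tfrac12\big)w_j.
\]
Hence $d=d_j$, which proves the claim.

The keys in $F$ therefore specify a pair $(\sigma,\sigma')$, with the given $\sigma$ as first coordinate. For every $m$, the closed set $F$ contains a spoke at level $3m$, so $(\sigma,\sigma')\in U_m$. We conclude that $\iota(\sigma)\in A$. \qed

\section{The measured group of a scheme}\label{sec:construction}

Informally, each site $y$ carries a stack on which the random walk writes random binary digits at the net rate $\varphi_y$. The spokes receive the digits of their hub, but each spoke loses long random stretches of them. This is why two spokes carry definitely more information than one, although the whole cluster has finite entropy.

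Each stack is modelled on the affine actions on local fields used in \cite{BHO2}, and the stacks are combined in a diagonal product, as in \cite{TZ}. We enlarge the group by permutations with small support, which will rule out unwanted stationary actions. To prevent them from enlarging the Poisson boundary, we insert rare averages over large finite groups. This device comes from the construction of Liouville measures by Kaimanovich and Vershik \cite{KV} and Rosenblatt \cite{Ros}.

We first fix some constants. Let $Z_1,Z_2,\dots$ be independent Poisson variables with a common mean. If the mean is $1$, then by recurrence there is an integer $J$ such that
\begin{equation}\label{eq_poisson}
\bP\big(Z_1+\dots+Z_k\geq k+1\textrm{ for some }k\leq J\big)>1-\eta/4.
\end{equation}
We choose $0<a<1/4$ so that \eqref{eq_poisson} holds whenever the mean is at least $1-2a$. We then choose $0<\eps\leq\eta a/100$ with $H_2(16\eps/a)\leq\eta/2$. From now on, $Y$ is a scheme which satisfies \eqref{eq_scheme}. We set $E_s=D_s\cup\{s\}$ for a spoke $s$, and $E_y=\{y\}$ for every other site.

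\subsection{The group}
Let $W=\bF_2((z))$, and let $O_r=z^{-r}\bF_2[[z]]$ for $r\in\bZ$. We normalize Haar measure so that $O_0$ has measure one, and we set
\[
\rho(w)=\min\{r\geq0\mid w\in O_r\}.
\]
A \emph{cell} is a coset of $O_0$. It is determined by the \emph{polar part} of its elements, that is, by the terms with negative exponents.

A \emph{gate of size $R$} is a bijection of $W$ which is the identity outside $O_R$, and which on $O_R$ permutes the $2^R$ polar parts and leaves the other terms unchanged. A gate acts on each cell as a translation, so it preserves Haar measure. If $\gamma$ is a gate of size $R$, then both $\gamma$ and $w\mapsto z^{-1}\gamma(zw)$ are gates of size $R+1$.

A \emph{gate of size $R$ at the site $y$} is a homeomorphism of $W^Y$ of the following form.
\begin{itemize}
\item If $y$ is a key, it applies a gate of size $R$ to the coordinate $w_y$.
\item If $y$ is a hub, it applies one and the same gate of size $R$ to all coordinates in the cluster.
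\item If $y$ is a spoke, it applies to $w_y$ a gate of size $R$ which may depend on the coordinates in $D_y$. It may depend on each of them only through the partition of $W$ into the cells of $O_R$ and the set $W\setminus O_R$.
\end{itemize}
Let $\kappa_y$ be the gate of size $1$ at $y$ which always exchanges the two cells of $O_1$. Let $\tau_y$ multiply $w_y$ by $z$; if $y$ is a hub, it multiplies all coordinates in the cluster by $z$. We define $\Gamma$ as the group generated by all the $\tau_y$ and all gates at all sites.

Let $\Lambda$ be the abelian group generated by the $\tau_y$. Let $N_y$ be the group of all conjugates of gates at $y$ by powers of $\prod_{y'\in E_y}\tau_{y'}$, and let $N$ be generated by the groups $N_y$. An element of $N$ acts on the coordinate $y$ as some element of $N_y$ does. It acts trivially outside finitely many blocks, and it acts on all but finitely many spokes of a cluster as it does on the hub.

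The group $\Lambda$ normalizes $N$, and $\Gamma=N\rtimes\Lambda$. For a spoke $s$, the subgroup $N_s$ is normal in $\Gamma$. Every finite subset of $N$ can be conjugated by an element of $\Lambda$ into the group generated by the gates of one size at finitely many sites, and this group is finite. Hence $N$ is locally finite and $\Gamma$ is amenable.

For $g\in\Gamma$, the $\Lambda$-part of $g$ multiplies $w_y$ by a power of $z$. We denote the exponent by $\lambda_y(g)$. If $F$ is closed, then $\Gamma$ acts on $W^F$, and we let $N^F\lhd\Gamma$ be the kernel of the action of $N$ on $W^F$.

\subsection{The measure}
A $\mu$-random element is produced by choosing one of the following \emph{moves}. At each site $y$ there are:
\begin{itemize}
\item a \emph{forward move}, with probability $f_y$, which gives $\tau_y\kappa_y^e$ with $e$ uniform in $\{0,1\}$;
\item a \emph{backward move}, with probability $v_y$, which gives $\tau_y^{-\ell_y}$;
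\item for each $i\geq1$, a \emph{shuffle} $(y,i)$, with probability $p_{y,i}$, which gives a uniform element of a finite group $P_{y,i}$.
\end{itemize}
With the remaining probability the walk \emph{rests}, which gives the identity. We regard the names of the moves as part of the random walk.

For keys and hubs, we set
\[
\ell_y=1,\qquad f_y=(1+\eps)\varphi_y,\qquad v_y=\eps\varphi_y.
\]
For a spoke $s$ of a hub $o$, the number $\ell_s$ is a large integer, and
\[
f_s=v_s=\frac{\varphi_o-\varphi_s}{\ell_s-1}.
\]
Thus $\bE\lambda_y(g_1)=\varphi_y$ for every site $y$. The following constants do not depend on the shuffles:
\begin{gather*}
m_y=\min_{y'\in E_y}\varphi_{y'},\qquad C_y=\sum_{y'\in E_y}\bE\lambda_{y'}(g_1)^2,\\
\theta_y=\bP\big(\lambda_{y'}(\omega_n)\geq0\textrm{ for all }n\geq1\textrm{ and }y'\in E_y\big).
\end{gather*}
We have $\theta_y>0$, since all drifts are positive and the walk may begin with many forward moves. Let $n(y)=n$ if $y$ is the $n$-th spoke of a hub, and $n(y)=0$ otherwise. We set
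\[
M_y=\Big\lceil\frac{32|E_y|}{\theta_ym_y}\Big\rceil,\qquad K_y=\Big\lceil\frac{32(|E_y|+1)M_y}{\theta_y}\Big\rceil,\qquad c_y=\frac{2^{-n(y)}\eps\,m_y}{K_y^2}.
\]
The shuffles at $y$ are determined by large integers $r_{y,i}$, through
\[
R_{y,i}=K_yr_{y,i},\qquad p_{y,i}=c_y/r_{y,i},\qquad\textrm{where }r_{y,i+1}>2R_{y,i}.
\]
The group $P_{y,i}$ consists of the gates of size $R_{y,i}$ at $y$ whose action on $W^{E_y}$ fixes $(O_{r_{y,i}})^{E_y}$ pointwise. If $y$ is a hub, we modify these gates so that they act trivially on the first $i$ spokes.

We take $\ell_y$ (for spokes), and then $r_{y,1}$, so large that
\begin{equation}\label{eq_small}
r_{y,1}\geq\frac{2C_y}{m_y}\qand\sum p\Big(1+\log\frac1p\Big)\leq2^{-n(y)}\eps\varphi_\beta.
\end{equation}
Here $\beta$ is the block of $y$, and $p$ runs over the probabilities of all moves at $y$, except for the forward and backward moves of keys and hubs. The moves in a block $\beta$ then have total probability at most $2\varphi_\beta$, so the walk rests with probability at least $1/2$. Further largeness conditions on the parameters are imposed in Lemma \ref{lemma_spokes}.

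Let us check that the support of $\mu$ generates $\Gamma$ as a semigroup. The semigroup is generated by $\Lambda$, the $\kappa_y$ and the $P_{y,i}$, so it is a group. Let $\gamma$ be a gate of size $R$ at $y$. After conjugation by $\tau_y^{-R}\kappa_y\tau_y^R$, it only moves values in $O_{R+1}\setminus O_R$. For large $i$, a further conjugation by a power of $\tau_y$ moves this set into $O_{R_{y,i}}\setminus O_{r_{y,i}}$. The result lies in $P_{y,i}$, up to finitely many gates at spokes if $y$ is a hub. Hence all gates are generated.

\subsection{The boundaries}
For finite $F$, a measure on $W^F$ is \emph{radial} if it has a density, with respect to Haar measure, which only depends on $(\rho(w_y))_{y\in F}$.

\begin{lemma}\label{lemma_boundary}
There is a stationary $\cG$-measurable process $(b_t)$ in $W^Y$, with $b_{t-1}=g_tb_t$, such that $\omega_n0\to b_0$ in probability. For every site $y$:
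\begin{enumerate}
\item[(i)] For every $L$, the diameter of $\omega_n(O_L)^{E_y}$ tends to zero in probability.
\item[(ii)] $\bE\max_{y'\in E_y}\rho(b_{0,y'})\leq C_y/m_y$.
\item[(iii)] For every open set $V\subset W^{E_y}$,
\[
\varlimsup_n\bP\big(\omega_n(O_{\lfloor n/M_y\rfloor})^{E_y}\not\subset V\big)\leq\theta_y/4+\bP(b_0^{E_y}\notin V).
\]
\end{enumerate}
Moreover, if $F$ is finite and simple, then the law of $b_0^F$ is radial.
\end{lemma}

Here $b_t^F$ is the projection of $b_t$ to $W^F$. For a closed set $F$, we let $\nu_F$ be the law of $b_0^F$, and we define the $\mu$-boundary
\[
B_F=(W^F,\nu_F).
\]

\begin{proof}[Proof of Lemma \ref{lemma_boundary}]
Fix $y$, and drop it from $E_y$, $m_y$, $C_y$, $M_y$ and $\theta_y$. For a vector $x\in\bZ_{\geq0}^E$, let $O(x)=\prod_{y'\in E}O_{x_{y'}}$. With each move we associate a map $\Psi$ of such vectors, which changes the coordinate $y'$ on which the move acts as follows.
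\begin{itemize}
\item A forward move gives $\max(x_{y'}-1,0)$.
\item A backward move of length $\ell$ gives $x_{y'}+\ell$.
\item A shuffle with radii $r<R$ gives $\max(x_{y'},R)$ if it is active, and $x_{y'}$ otherwise. A shuffle at a key or a hub is active if $x_{y'}>r$. A shuffle at a spoke is active if $\max x>r$.
\end{itemize}
Every outcome $g$ of the move satisfies $gO(x)\subset O(\Psi x)$.

Let $|x|$ denote the Euclidean norm. The forward and backward moves contribute at most $C-2\sum_{y'}\varphi_{y'}x_{y'}$ to $\bE|\Psi x|^2-|x|^2$. For every site $y''$ and every $t\geq0$,
\[
\sum_{i\,:\,r_{y'',i}<t}p_{y'',i}R_{y'',i}^2\leq2c_{y''}K_{y''}^2t\leq2\eps m_{y''}t.
\]
Since $\eps\leq a/100$, the shuffles contribute at most $\sum_{y'}\varphi_{y'}x_{y'}$. Hence
\begin{equation}\label{eq_lyap}
\bE|\Psi x|^2\leq|x|^2-m|x|+C.
\end{equation}
By Jensen's inequality, $\bE|\Psi x|\leq|x|-m/4$ outside the finite set $Q=\{|x|<2C/m\}$. Consider the Markov chain obtained by iterating independent copies of $\Psi$. When started at $x$, it reaches $Q$ in expected time at most $4|x|/m$. It can reach $0$ from every state by forward moves. So from every starting point it visits $0$ infinitely often, and it converges in law to a unique stationary distribution. By \eqref{eq_lyap}, the mean of $|x|$ under this distribution is at most $C/m$.

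To prove (i), we may replace $\omega_n$ by $g_n\cdots g_1$, which has the same law. Start the chain at $(L,\dots,L)$. If it is at $0$ at time $t$, then the image of $(O_L)^E$ lies in $(O_0)^E$. With probability $\theta$, independently of the past, all the exponents $\lambda_{y'}(g_n\cdots g_{t+1})$, for $n>t$ and $y'\in E$, are non-negative. In that case the image always stays within a product of cells, so all later gates act on it by translations, and its diameter tends to zero. By L\'evy's zero-one law, this happens almost surely for some $t$.

The points $g_{n+1}\cdots g_{n+k}0\in W^E$ form a tight family, so (i) shows that $\omega_n0$ is Cauchy in probability. We define $b_t$ as the limit of $g_{t+1}\cdots g_n0$. Then (ii) follows from the bound on the stationary mean.

To prove (iii), fix $k$ and let $n\geq2k$. Start the chain at the vector with all entries $\lfloor n/M\rfloor$, and apply the moves $n,n-1,\dots,k+1$ in this order. It fails to reach $Q$ with probability at most $8|E|/(mM)\leq\theta/4$. By tightness, the probability that it reaches $Q$ but ends with an entry larger than $L$ tends to zero as $L\to\infty$, uniformly in $k$ and $n$. By (i),
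\[
\varlimsup_k\bP\big(\omega_k(O_L)^E\not\subset V\big)\leq\bP(b_0^E\notin V),
\]
and (iii) follows.

Finally, let $F$ be finite and simple. Each move acts on at most one coordinate in $F$, and we claim that it takes radial measures to radial measures. This is clear for backward moves. A forward move averages the density over $O_1$ and then multiplies by $z$. A shuffle averages the density over $O_R\setminus O_r$ or over $O_R$, and the choice only depends on the values of $\rho$ at the keys involved. So if $w$ is uniform in $(O_0)^F$, then $\omega_nw$ has a radial law, and so does its limit $b_0^F$.
\end{proof}

\subsection{The spokes}
We write $\rho_y=\rho(b_{0,y})$.

\begin{lemma}\label{lemma_spokes}
The parameters can be chosen so that the following holds whenever $s$ is the $n$-th spoke of a hub $o$, where $\varphi=\varphi_o$ and $R_{o,0}=1$.
\begin{enumerate}
\item[(i)] $f_o\,\bP(\rho_s=0)\geq\varphi_s-3\eps\varphi$ and $\bP(\rho_s=1)\leq2\eps$.
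\item[(ii)] For every other spoke $s'$ of $o$,
\[
\bP(\rho_s\leq1,\ \rho_{s'}=0)\leq\tfrac\eta4\,\bP(\rho_{s'}=0)+\eps.
\]
\item[(iii)] $\bP(\rho_s\leq R_{o,n-1},\ b_{0,s}-b_{0,o}\notin O_0)\leq2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the parameters of the keys. In each cluster we then proceed in stages. At stage $n$, the radii $r_{o,i}$ with $i<n$ are known, and we choose $\ell_s$, then the $r_{s,i}$, and then $r_{o,n}$. Only the shuffles $(o,i)$ with $i<n$ act on $s$. Let $q_s\leq\eps\varphi$ be the total probability of the moves at $s$, and let $f=f_o+f_s$. Then $\varphi\leq f\leq(1+2\eps)\varphi$.

(i) The variable $\rho(b_{0,s})-\rho(b_{1,s})$ has mean zero. The forward moves contribute $-f\,\bP(\rho_s\geq1)$ to this mean, and the backward moves contribute at most $v_o+\ell_sv_s=f-\varphi_s$. The shuffles at $o$ act on disjoint sets $O_{R_{o,i}}\setminus O_{r_{o,i}}$, so they contribute at most $c_oK_o\leq\eps\varphi$. By Lemma \ref{lemma_boundary} (ii) and \eqref{eq_small},
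\begin{equation}\label{eq_active}
\sum_i\bP\Big(\max_{y'\in E_y}\rho_{y'}>r_{y,i}\Big)\leq1,\quad\textrm{for every site $y$}.
\end{equation}
So the shuffles at $s$ contribute at most $c_sK_s\leq\eps\varphi$. Hence $f\,\bP(\rho_s=0)\geq\varphi_s-2\eps\varphi$, which gives the first bound.

By stationarity, for every $j\geq0$,
\begin{equation}\label{eq_cut}
\bP\big(\rho(b_{1,s})>j\geq\rho(b_{0,s})\big)=\bP\big(\rho(b_{1,s})\leq j<\rho(b_{0,s})\big).
\end{equation}
For $j=0$ this gives $f\,\bP(\rho_s=1)\leq v_o+q_s\leq2\eps\varphi$, and the second bound follows.

(ii) Write $\ell=\ell_s$. Below, $o(1)$ denotes a quantity which tends to zero as $\ell\to\infty$, uniformly in $s'$ and in the other parameters still to be chosen. Let $T=\lfloor\ell/((1+2\eps)\varphi)\rfloor$. Let $\tilde g$ be the sequence of moves in which the backward moves at $s$ have been replaced by rests. Then $b_{0,s'}$ is a function of $\tilde g$.

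Let $\tilde p\geq1/2$ be the probability of a rest in $\tilde g$. Outside an event of probability $o(1)$ which only depends on $\tilde g$, the following holds for all $k\leq J$: at most $k\ell+\ell/2$ of the first $kT$ moves are forward moves at $o$ or $s$, and $\tilde g$ has $(1+o(1))\tilde pT$ rests in the $k$-th interval of length $T$. Given $\tilde g$, each rest is independently a backward move at $s$ with probability $v_s/\tilde p$. So the numbers of these moves in the $J$ intervals are, up to $o(1)$ in total variation, independent Poisson variables with mean
\[
\frac{1-\varphi_s/\varphi}{1+2\eps}\geq1-2a.
\]
Let $\Omega$ be the event that $\lambda_s(\omega_{kT})\leq-\ell/2$ for some $k\leq J$. By \eqref{eq_poisson},
\[
\bP(\Omega^c,\ \rho_{s'}=0)\leq\tfrac\eta4\,\bP(\rho_{s'}=0)+o(1).
\]

Since $\nu_{E_s}$ is radial, the conditional density of $b_{t,s}$ given $b_t^{D_s}$ is at most $1$. Gates preserve Haar measure, so the conditional density of $b_{0,s}$ given $b_t^{D_s}$ and $g_1,\dots,g_t$ is at most $2^{\lambda_s(\omega_t)}$. Hence $\bP(\Omega,\ \rho_s\leq1)\leq J2^{1-\ell/2}$. Thus (ii) holds if $\ell$ is large.

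(iii) Let $R=R_{o,n-1}$ and $\delta=2^{-n}$. For $j\geq R$, the identity \eqref{eq_cut} gives $f\,\bP(\rho_s=j+1)\leq v_o\bP(\rho_s=j)+q_s$. Hence
\begin{equation}\label{eq_geom}
\bP(\rho_s=j)\leq2^{R-j}+2q_s/\varphi,\quad\textrm{for all $j\geq R$}.
\end{equation}
Choose $L>R$ with $2^{R-L}+C_o/(m_oL)\leq\delta/4$.

Let $\omega'_T$ be the transformation of $W$ obtained from the first $T$ moves by keeping only the forward and backward moves at $o$ and the shuffles $(o,i)$ with $i<n$. Its law only depends on parameters chosen before stage $n$. The proof of Lemma \ref{lemma_boundary} (i) applies to it. So we can choose $T$ such that $\omega'_TO_L$ lies in a single cell with probability at least $1-\delta/4$.

Suppose that none of the first $T$ moves is a move at $s$ or a shuffle $(o,i)$ with $i\geq n$. Then $b_{0,s}=\omega'_Tb_{T,s}$ and $b_{0,o}=\omega'_Tb_{T,o}$. If $\rho(b_{T,s})>L+T$, then $\rho_s>R$. If $b_{T,s}$ and $b_{T,o}$ belong to $O_L$ and $\omega'_TO_L$ lies in a single cell, then $b_{0,s}-b_{0,o}\in O_0$. By \eqref{eq_geom} and Lemma \ref{lemma_boundary} (ii), the probability in (iii) is therefore at most
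\[
\frac\delta2+T\Big(q_s+\frac{2q_s}\varphi+\sum_{i\geq n}p_{o,i}\Big).
\]
This is at most $\delta$ if $\ell_s$, $r_{s,1}$ and $r_{o,n}$ are large.
\end{proof}

We fix the parameters as in the lemma, and record one consequence. For $w\in W^Y$, let $n_{y,i}(w)$ be the number of cells which contain a coordinate of $w$ that is moved by some element of $P_{y,i}$. If $y$ is a key or a spoke, then $n_{y,i}(w)\leq1$, and it vanishes unless $\max_{E_y}\rho(w_{y'})>r_{y,i}$. If $y$ is a hub, then its own cell is counted only if $\rho(w_y)>r_{y,i}$. Any other counted cell contains a spoke $s_n$ with $n>i$, with $\rho(w_{s_n})\leq R_{y,i}$ and with $w_{s_n}-w_y\notin O_0$. So \eqref{eq_active} and Lemma \ref{lemma_spokes} (iii) give
\begin{equation}\label{eq_cells}
\sum_i\bE\,n_{y,i}(b_0)\leq2,\quad\textrm{for every site $y$}.
\end{equation}

\section{Proof of Proposition \ref{prop_main}}\label{sec:proofprop}

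\subsection{Proof of (i)}
A simple set is an increasing union of finite simple sets, so we may assume that $F$ is finite. Let $\psi$ be the radial density of $\nu_F$. The vector $(\rho_y)_{y\in F}$ has finite mean, and hence finite entropy, so $\log\psi(b_0^F)$ is integrable. Since $N$ preserves Haar measure on $W^F$,
\[
\log\frac{dg_1\nu_F}{d\nu_F}(b_0^F)=\sum_{y\in F}\lambda_y(g_1)+\log\psi(b_1^F)-\log\psi(b_0^F).
\]
Taking expectations, we get $h(B_F)=\sum_{y\in F}\varphi_y$. \qed

\subsection{Proof of (ii)}
Let $o$ be the common hub, and let $Q=\bP(\rho_s\geq2,\ \rho_{s'}=0)$. By Lemma \ref{lemma_spokes} and the choice of $\eps$,
\[
f_oQ\geq(1-\eta/4)\varphi_{s'}-5\eps\varphi_o\geq(1-\eta/2)\varphi_{s'}.
\]
In particular, $Q\geq a/8$.

Let us condition on the first move being the forward move at $o$. Then $b_0=\tau_o\kappa_o^eb_1$, where the bit $e$ is independent of $b_1$. We write $I'$ for mutual information under this conditioning. By the chain rule,
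\[
h(B_{F\cup\{s'\}})-h(B_F)=I(g_1;b_{0,s'}\mid b_0^F)\geq f_o\,I'(e;b_{0,s'}\mid b_0^F).
\]
The event $\Omega=\{\rho(b_{1,s})\geq2\}$ coincides with $\{b_{0,s}\notin O_0\}$. On $\Omega$, the point $b_0^F$ does not depend on $e$, so $e$ is uniform given $b_0^F$. The event $\Omega'=\{\rho(b_{1,s'})\leq1\}$ coincides with $\{b_{0,s'}\in O_0\}$. On $\Omega\cap\Omega'$, the constant term of $b_{0,s'}$ equals $e$ unless $\rho(b_{1,s'})=1$. By Lemma \ref{lemma_spokes} (i), this exception has conditional probability at most $2\eps/Q\leq16\eps/a$. Hence
\[
I'(e;b_{0,s'}\mid b_0^F)\geq\bP(\Omega\cap\Omega')\big(1-H_2(16\eps/a)\big)\geq(1-\eta/2)Q.
\]
Since $(1-\eta/2)^2\geq1-\eta$, this proves (ii). \qed

\subsection{Proof of (iii)}
A closed set $F$ is \emph{admissible} if it contains every hub of which it contains infinitely many spokes. For such a set, let $\Pi_F$ be the Poisson boundary of the induced random walk on $\Gamma/N^F$, and let $(\pi_t)$ be its process. Note that $B_F$ is a factor of $\Pi_F$. We need three lemmas. The first is used in the proofs of the other two.

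\begin{lemma}\label{lemma_stab}
Let $F$ be admissible. Almost surely, every $\gamma\in N$ which fixes $b_0^F$ also fixes $\pi_0\in\Pi_F$.
\end{lemma}

\begin{lemma}\label{lemma_upper}
If $F$ is admissible, then $h(\Pi_F)\leq\sum_\beta u_\beta(F)$.
\end{lemma}

We call a $(\Gamma,\mu)$-space $(X,\xi)$ \emph{reduced} if its $\sigma$-algebra is generated by the derivatives $dg\xi/d\xi$. We realize $(x_t)$ and $(b_t)$ together as the process of $X\vee B_Y$.

\begin{lemma}\label{lemma_dichotomy}
Let $X$ be ergodic and reduced. Let $y\in F$, suppose that $F$ and $F\setminus\{y\}$ are admissible, and suppose that $N^F$ acts trivially on $X$. Then either $b_{0,y}$ is a function of $x_0$, or $N^{F\setminus\{y\}}$ acts trivially on $X$.
\end{lemma}

\begin{proof}[Proof of (iii) assuming the lemmas]
The derivatives $dg\xi/d\xi$ generate a factor of $X$ with the same entropy, so we may assume that $X$ is reduced. Let $F$ be the set of sites $y$ for which $b_{0,y}$ is almost surely a function of $x_0$.

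We claim that $F$ is closed. The law of $(x_0,b_0)$ is stationary, hence quasi-invariant. So if $s\in F$ is a spoke, then $(\gamma b_0)_s$ is a function of $x_0$ for every $\gamma\in\Gamma$. Let $y\in D_s$, let $U$ be a coset of some $O_j$, and let $R\geq1$. Some $\gamma\in N_s$ changes $w_s$ exactly when $w_y\in U$ and $w_s\in O_R$. Hence the event $\{b_{0,y}\in U,\ b_{0,s}\in O_R\}$ is determined by $x_0$. It follows that $y\in F$, which proves the claim. We now have
\[
h(B_F)=I(g_1;b_0^F)\leq I(g_1;x_0)=h(X).
\]

Let $F_1$ be the union of $F$ with all keys and all hubs. The group $N^{F_1}$ is generated by the groups $N_s=N^{Y\setminus\{s\}}$, where $s\notin F$ is a spoke. By Lemma \ref{lemma_dichotomy}, applied to $Y$, it acts trivially on $X$.

Let $\overline F$ be the union of $F$ with the hubs which have infinitely many spokes in $F$. For $y\in F_1\setminus\overline F$, the set $F_1\setminus\{y\}$ is admissible. So $N^{F_1\setminus\{y\}}$ acts trivially on $X$, again by Lemma \ref{lemma_dichotomy}. These groups and $N^{F_1}$ generate $N^{\overline F}$. Thus $X$ is a stationary space for $\Gamma/N^{\overline F}$, and by Lemma \ref{lemma_upper},
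\[
h(X)\leq h(\Pi_{\overline F})\leq\sum_\beta u_\beta(\overline F)=\sum_\beta u_\beta(F).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lemma_stab}}
We call $\gamma$ \emph{elementary at $y$} if it belongs to $N_y$, or if $y$ is a hub and $\gamma$ is an element of $N_y$ which has been modified to act trivially on finitely many spokes.

Suppose that $\gamma\in N$ fixes $w\in W^F$. Consider a key or a hub $y\in F$ on which $\gamma$ acts non-trivially. Take the elementary element which acts as $\gamma$ on the coordinate $y$; for a hub, make it trivial on those spokes where $\gamma$ acts differently. This element fixes $w$. After dividing $\gamma$ by these finitely many elements, we are left, by admissibility, with an element whose action on $W^F$ involves only finitely many spokes. So modulo $N^F$, the element $\gamma$ is a product of elementary elements at sites of $F$, each of which fixes $w$.

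Since $\Gamma$ is countable, it therefore suffices to treat one fixed $\gamma$ which is elementary at $y\in F$. We drop $y$ from the notation for the constants. Let $V\subset W^E$ be the set of fixed points of $\gamma$, which is open.

\medskip
\noindent\emph{Step 1: conjugates of $\gamma$ often lie in the shuffling groups.} Let $I_i=[Mr_i,2Mr_i)$. We call $n\in I_i$ \emph{good} if $\omega_n^{-1}\gamma\omega_n$ acts on $W^E$ as an element of $P_i$. Consider the following events:
\begin{enumerate}
\item[(a)] $\lambda_{y'}(\omega_n)\geq\lambda_{y'}(\omega_j)$ for all $j\leq n$ and $y'\in E$;
\item[(b)] $\omega_n(O_{r_i})^E\subset V$;
\item[(c)] every shuffle among the first $n$ moves which acts on $W^E$ has size at most $R_i/2$.
\end{enumerate}
By time reversal, (a) has probability at least $\theta$. By Lemma \ref{lemma_boundary} (iii), (b) fails with probability at most $\theta/4+\bP(b_0^E\notin V)+o(1)$ as $i\to\infty$. The shuffles at any one site with size larger than $t$ have total probability at most $2/t$, and at most $|E|+1$ sites are relevant. So (c) fails with probability at most $8(|E|+1)M/K\leq\theta/4$.

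Write $\omega_n=\tau u$ with $\tau\in\Lambda$ and $u\in N$. The element $u$ is the product of the gates in the first $n$ steps, where the $j$-th gate is conjugated by the $\Lambda$-part of $g_{j+1}\cdots g_n$. Under (a), the exponents of this $\Lambda$-part on $E$ lie in $[0,n]$. So under (a) and (c), $u$ acts on $W^E$ as a product of gates of size $R_i/2+n\leq R_i$. With probability $1-o(1)$, the exponents of $\tau$ on $E$ are so large that $\tau^{-1}\gamma\tau$ acts on $W^E$ as a gate at $y$, of size $n+O(1)\leq R_i$. Then $\omega_n^{-1}\gamma\omega_n$ acts on $W^E$ as a gate of size $R_i$ at $y$, and under (b) it fixes $(O_{r_i})^E$ pointwise. Hence, uniformly in $n\in I_i$,
\[
\bP(n\textrm{ is good})\geq\theta/2-\bP(b_0^E\notin V)-o(1).
\]

Let $\Omega_\gamma$ be the event that the proportion of good times in $I_i$ does not tend to zero. By Fatou's Lemma, $\bP(\Omega_\gamma)\geq\theta/2-\bP(b_0^E\notin V)$. This argument only involves the action on $W^E$, and shifting the intervals $I_i$ by a constant does not affect $\Omega_\gamma$. So we may apply it to $\omega_k^{-1}\gamma\omega_k$ and the walk after time $k$, and we obtain
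\[
\bP(\Omega_\gamma\mid g_1,\dots,g_k)\geq\theta/2-\bP(b_0^E\notin V\mid g_1,\dots,g_k).
\]
Letting $k\to\infty$, we see that $\Omega_\gamma$ holds almost surely on $\{b_0^E\in V\}$.

The number $p_i|I_i|=c_yM$ does not depend on $i$. So the conditional Borel--Cantelli Lemma shows that, almost surely on $\{b_0^E\in V\}$, there are infinitely many $i$ for which some good time $n\in I_i$ is followed by the shuffle $(y,i)$ as move $n+1$. We call these times $n$ \emph{special}.

\medskip
\noindent\emph{Step 2: comparing two martingales.} Let $\psi$ be a bounded measurable function on $\Pi_F$, and set $\widehat\psi(g)=\bE\psi(g\pi_0)$. Consider the conditional expectations of $\psi(\pi_0)$ and $\psi(\gamma\pi_0)$ given the first $n$ steps and the names of the first $n+1$ moves. They converge almost surely to $\psi(\pi_0)$ and $\psi(\gamma\pi_0)$. At a special time $n\in I_i$, they are equal to
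\begin{equation}\label{eq_averages}
\frac1{|P_i|}\sum_{k\in P_i}\widehat\psi(\omega_nk)\qand\frac1{|P_i|}\sum_{k\in P_i}\widehat\psi(\omega_n\delta k),\qquad\textrm{where }\delta=\omega_n^{-1}\gamma\omega_n.
\end{equation}
If $y$ is a spoke, then $\delta\in P_i$, and the two averages agree. We let $\psi$ run over a countable family which separates points. This proves the lemma for elements of $N_y$, and hence for the group $N'$ generated by the $N_s$ for all spokes $s$.

Now let $y$ be a key or a hub, and let $\delta'\in P_i$ act as $\delta$ on the coordinate $y$. For $k\in P_i$, the element $(\delta'k)^{-1}\delta k$ acts trivially on all keys and hubs, so it lies in $N'$. It fixes every point of $W^F$ which is fixed by $\delta$ and by $P_i$. By the case already proved,
\[
\big|\widehat\psi(\omega_n\delta k)-\widehat\psi(\omega_n\delta'k)\big|\leq2\|\psi\|_\infty\Big(\nu_F(\{w\mid\delta w\neq w\})+\bE\,n_{y,i}(b_0)\Big).
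\]
The second term in the bracket tends to zero by \eqref{eq_cells}. The first term equals $\bP(\gamma b_0^F\neq b_0^F\mid g_1,\dots,g_n)$, which tends to zero almost surely on $\{\gamma b_0^F=b_0^F\}$. Since $\delta'P_i=P_i$, the difference between the averages in \eqref{eq_averages} tends to zero along the special times on this event. Hence $\gamma\pi_0=\pi_0$ almost surely on this event. \qed

\subsection{Proof of Lemma \ref{lemma_upper}}
For a block $\beta$, we define a record $\Delta_\beta$ of the effect of the first move on $\beta$. If the move is not at a site of $\beta$, the record is empty. Otherwise it contains the name of the move. For a forward move, it also contains the bit $e$. For a shuffle, it also contains the list of the cells of those coordinates of $b_1$ which are moved, together with their images. For each $y\in\beta$, the coordinate $b_{0,y}$ is determined by $b_{1,y}$ and $\Delta_\beta$.

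The list for the shuffle $(y,i)$ has a prefix-free code with at most $3R_{y,i}n_{y,i}(b_1)+1$ bits, and $p_{y,i}R_{y,i}=c_yK_y\leq2^{-n(y)}\eps\varphi_\beta$. By \eqref{eq_small} and \eqref{eq_cells}, the moves covered by \eqref{eq_small} contribute at most $14\eps\varphi_\beta$ to $H(\Delta_\beta)$. The empty record contributes at most $4\varphi_\beta$. There are three other outcomes, each of probability at most $\varphi_\beta$. Since $\varphi_\beta\leq2^{-20}$,
\[
H(\Delta_\beta)\leq3\varphi_\beta\log(1/\varphi_\beta)+5\varphi_\beta\leq\sqrt{\varphi_\beta}.
\]
By recording $n$ consecutive moves, we get
\begin{equation}\label{eq_crude}
H(b_0^{F\cap\beta}\mid b_n^F)\leq n\sqrt{\varphi_\beta}.
\end{equation}
We also see that the $\Lambda$-part of $g_1$ has finite entropy. So the $\Lambda$-part of $\omega_n$ has entropy $o(n)$.

There is a better bound for a single site $y\in F$. Set
\[
j_n=\max_{0\leq t\leq n}\lambda_y(\omega_t)\qand k_n=\max\big(\rho(b_{0,y}),\ \rho(b_{n,y})-\lambda_y(\omega_n)\big).
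\]
Gates only change polar parts. Hence $b_{0,y}-z^{\lambda_y(\omega_n)}b_{n,y}$ is a Laurent polynomial with exponents in $[-k_n,j_n)$. Given $b_{n,y}$, the point $b_{0,y}$ is thus determined by the three integers $\lambda_y(\omega_n)$, $j_n$, $k_n$ and by $j_n+k_n$ further bits. The integers have first moments $O(n)$, and so they have entropy $O(\log n)$. Moreover, $\bE j_n=n\varphi_y+o(n)$ and $\bE k_n=o(n)$. Therefore
\begin{equation}\label{eq_fine}
H(b_{0,y}\mid b_n^F)\leq n\varphi_y+o(n).
\end{equation}

Suppose that $g,g'\in\Gamma$ have the same $\Lambda$-part and that $gb_n^F=g'b_n^F$. Then $g\pi_n=g'\pi_n$ by Lemma \ref{lemma_stab}. So $\pi_0=\omega_n\pi_n$ is determined by $\pi_n$, by $b_0^F$ and by the $\Lambda$-part of $\omega_n$. Since $\omega_n$ and $\pi_n$ are independent,
\[
nh(\Pi_F)=I(\omega_n;\pi_0)\leq I(\omega_n;\pi_0\mid\pi_n)\leq H(\pi_0\mid\pi_n)\leq o(n)+\sum_\beta H(b_0^{F\cap\beta}\mid b_n^F).
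\]
We divide by $n$, and apply \eqref{eq_crude}, \eqref{eq_fine} and dominated convergence. \qed

\subsection{Proof of Lemma \ref{lemma_dichotomy}}
Let $L=N^{F\setminus\{y\}}$, and suppose that $b_{0,y}$ is not a function of $x_0$. We first produce an $L$-invariant measure, by a variant of the Mautner phenomenon.

For a Borel set $U\subset W$, consider the measure
\[
\xi_U=\bP(x_0\in\cdot\,,\ b_{0,y}\in U)=\bE\big(\xi_{\pi_0}\,;\ b_{0,y}\in U\big)\leq\xi,
\]
where $\pi_0\in\Pi_F$. By Lemma \ref{lemma_stab} and the equivariance of $\pi\mapsto\xi_\pi$, this measure is invariant under every $\gamma\in N$ which fixes all $w\in W^F$ with $w_y\in U$. Its density is $\bP(b_{0,y}\in U\mid x_0)$. So by our assumption, there are distinct cosets $U$ and $U'$ of some $O_j$ such that $\xi_U$ and $\xi_{U'}$ are not mutually singular.

For each $k\geq1$, choose $\gamma_k\in L$ which acts on the coordinate $y$ by exchanging $U'$ with a coset of $O_j$ disjoint from $O_k\cup U\cup U'$, and which fixes all other values. If $y$ is a hub, this is possible because $F$ contains only finitely many of its spokes. Then $\gamma_k\xi_U=\xi_U$.

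For every $\gamma\in L$, there is $R$ such that $\gamma$ fixes all $w\in W^F$ with $w_y\notin O_R$. For $k\geq R$, the element $\gamma_k^{-1}\gamma\gamma_k$ then fixes all $w$ with $w_y\in U'$. Hence $\gamma$ preserves $\gamma_k\xi_{U'}$ for all large $k$.

The square roots of the densities of the measures $\gamma_k\xi_{U'}$ form a bounded sequence in $L^2(X,\xi)$. Since $\gamma_k\xi_U=\xi_U$, their inner products with $(d\xi_U/d\xi)^{1/2}$ are all equal to the same positive number. A weak limit point $v$ is therefore non-zero, and it is fixed by $L$ in the Koopman representation. Thus $v^2\xi$ is a non-zero finite $L$-invariant measure.

Since $L$ is normal, all $\Gamma$-translates of $v^2\xi$ are $L$-invariant. By ergodicity, a weighted sum of them is a finite $L$-invariant measure $\zeta$ which is equivalent to $\xi$. Let $\mathcal I$ be the $\sigma$-algebra of $L$-invariant sets, which is $\Gamma$-invariant. After multiplying $\zeta$ by an $\mathcal I$-measurable density, we may assume that $\zeta=\xi$ on $\mathcal I$.

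For $g\in\Gamma$, both $g\zeta$ and $\zeta$ are $L$-invariant, so $dg\zeta/d\zeta$ is $\mathcal I$-measurable. It is thus the derivative of $g\xi|_{\mathcal I}$ with respect to $\xi|_{\mathcal I}$. It follows that $\zeta$ is stationary, and so $\zeta=\xi$ by ergodicity. We conclude that all the derivatives $dg\xi/d\xi$ are $L$-invariant. Since $X$ is reduced, $L$ acts trivially on $X$. \qed

\end{document}
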